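\documentclass{amsart}
\usepackage{amssymb}

\def \cO{\mathcal O}
\def \cH{\mathcal H}
\def \cF{\mathcal F}
\def \bP{{\mathbb P}}
\def \ra{\rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Canonical lifts of Jacobians]{Frobenius lifts and \\ canonical lifts of Jacobians in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14H40, Secondary: 11G20, 14G17}

\begin{abstract}
We find all ordinary curves in characteristic $2$ for which the Serre--Tate canonical lift of the Jacobian is again a Jacobian mod $4$. In genus at least $6$ they are exactly the double covers $z^2+z=f$ of curves of genus $0$ or $1$ in which $f$ has only simple poles. This answers, for $p=2$ and for each individual curve, the mod $p^2$ form of a question of Katz that Dwork and Ogus answered for odd $p$ and for the general curve. The proof attaches to the local Frobenius lifts of a curve a rank $3$ vector bundle with a symmetric bilinear form and shows that this bundle can rarely have many sections.
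\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $W$ be its ring of Witt vectors. An ordinary abelian variety over $k$ has a distinguished lift to $W$, the {\it canonical lift} of Serre and Tate. It is singled out by each of the following properties (cf. \cite{katz}):

1) the Frobenius lifts to it;

2) its $p$-divisible group is the product of a multiplicative group and an \'etale group;

3) its Serre--Tate parameters are equal to $1$.

Polarizations extend to the canonical lift, and Katz asked whether the canonical lift of the Jacobian of an ordinary curve $X$ is again a Jacobian. The first obstruction appears mod $p^2$. Let us say that $X$ is {\it canonical mod $p^2$} if $X$ has a lift to $W/p^2W$ whose Jacobian is the canonical lift. Dwork and Ogus \cite{DO} proved that, for $p$ odd, the general curve of genus $g\geq 4$ is not canonical mod $p^2$. Oort and Sekiguchi \cite{OS} gave a negative answer to Katz's question by another method, for $p\geq 5$. The obstruction of Dwork and Ogus was later computed on families of cyclic covers of the line \cite{dJN, moonen}, in connection with Coleman's problem on Jacobians with complex multiplication \cite{coleman}.

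These results leave two problems open. One is the prime $2$. The other is to say {\it which} curves are canonical mod $p^2$; as far as we know this has not been done for any prime. We solve the first problem, and we solve the second for $p=2$. From now on $k$ has characteristic $2$. The following is the main case of Theorem \ref{class}, which covers all genera.

\begin{theorem}\label{intro1}
An ordinary curve $X$ of genus $g\geq 6$ is canonical mod $4$ if and only if its function field has the form
$$k(X)=k(Y)(z),\ \ \ z^2+z=f,$$
where $Y$ is a curve of genus $0$ or $1$ and all the poles of $f\in k(Y)$ are simple.
\end{theorem}

So all ordinary hyperelliptic curves are canonical mod $4$, and the only other examples of genus at least $6$ are certain bielliptic curves. The classification also supplies the missing case of the theorem of Dwork and Ogus:

\begin{theorem}\label{intro2}
The general curve of genus $g\geq 4$ in characteristic $2$ is not canonical mod $4$.
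\end{theorem}

Since Theorem \ref{intro1} has no genericity hypothesis it can be applied to curves with complex multiplication; cf. Corollary \ref{cm}.

Here is an outline of the argument. The divided powers on $2W/4W$ are not nilpotent, so we do not use crystalline deformation theory and work with property 1) instead. Any lift of $X$ mod $4$ has Frobenius lifts locally. From their differences we build a vector bundle $\cH$ of rank $3$ on $X$. The Jacobian of the lift is canonical exactly when $\cH$ has $g+1$ independent sections. What is special to characteristic $2$ is that $\cH$ carries a perfect symmetric form, with values in the canonical bundle, whose isotropic vectors fill up only one trivial line subbundle; cf. Proposition \ref{form}. Now consider the sections of $\cH$ vanishing at two general points. If their common zero divisor does not move, we show that all of them are orthogonal to copies of one and the same line bundle with at least $3$ sections. This produces an isotropic vector outside the trivial subbundle, which is impossible; cf. Proposition \ref{heart}. So the divisor does move. For a non-hyperelliptic $X$ this gives infinitely many pencils of degree $4$, hence a bielliptic involution, and bielliptic curves can be treated by hand.

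Several ingredients are borrowed. The cochains attached to local Frobenius lifts are those of Deligne and Illusie \cite{DI}, and the non-vanishing of their class on a curve is due to Raynaud \cite{raynaud2}. The rank $2$ extension defined by this class, of which $\cH$ is a variant, is basic in Mochizuki's theory \cite{mochizuki}. The theta characteristic $B$ below is the one in \cite{mumford1, raynaud1}. Finding line subbundles by comparing the sections of a bundle with those of its determinant is a device of Paranjape and Ramanan \cite{PR}. Lemma \ref{pencils} is a case of a theorem of Mumford \cite{mumford2}; we prove it because we need it in characteristic $2$.

Section 2 fixes the definitions and constructs $\cH$. The results are stated in section 3 and proved in section 4.

\section{Main concepts}

\subsection{Curves in characteristic $2$}
Curves are smooth, projective and connected. We fix a curve $X$ over $k$ of genus $g\geq 2$, with canonical bundle $K$ and absolute Frobenius $F$, and we set $V:=H^0(K)$. Line bundles are written additively and are not distinguished from divisor classes. A $g^r_n$ is a line bundle of degree $n$ with $h^0\geq r+1$.

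Let $t$ be a local function such that $dt$ generates $K$. For any local function $a$ the derivative $a'=da/dt$ is a square. The formulae
$$d(a\,dt^{2m}):=a'\,dt^{2m+1},\ \ \ \ C(a\,dt^{2m+1}):=\sqrt{a'}\,dt^{m+1}\ \ \ \ (m\in {\mathbb Z})$$
do not depend on $t$; for $m=0$ the second one is the Cartier operator. The kernel of $d$ consists of the squares, and $Cd=0$. For local $1$-forms $\alpha,\beta$ we have
\begin{equation}\label{leibniz}
C(\alpha^2\beta)=\alpha\, C\beta,\ \ \ \ d(\alpha\beta)=(C\alpha)^2\beta+(C\beta)^2\alpha.
\end{equation}
The line bundle $B:=F_*\cO/\cO$ is the kernel of $C:F_*K\ra K$ and satisfies $2B=K$; cf. \cite{mumford1, raynaud1}. The curve $X$ is {\it ordinary} if $C$ is bijective on $V$; equivalently, if
$$H^0(B)=H^1(B)=0.$$
We assume throughout that $X$ is ordinary. We denote by $VV\subset H^0(2K)$ the span of the products $\omega\eta$, and by
$$V^{(2)}V\subset H^0(3K)$$
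the span of the products $\omega^2\eta$, where $\omega,\eta\in V$.

We will use the following classical facts, all valid in characteristic $2$.

1) (Clifford; \cite{hartshorne}, IV.5.4.) If $X$ is not hyperelliptic and $L\neq 0,K$ has $h^0(L)>0$ and $h^1(L)>0$ then $2(h^0(L)-1)<\deg L$. We also recall that $h^0(L+M)\geq h^0(L)+h^0(M)-1$ for $L,M$ effective (\cite{hartshorne}, IV.5.5).

2) (Noether, Petri; \cite{SD}.) If $X$ is not hyperelliptic then $V$ generates the canonical ring. If moreover $g=4$ the canonical curve is the complete intersection of a quadric and a cubic. If $g=5$ and there is no $g^1_3$ it is the complete intersection of three quadrics.

3) (Samuel; \cite{hartshorne}, IV.3.9.) A smooth curve in projective space all of whose tangent lines pass through one point is a line or a conic.

4) (Hurwitz, Deuring--Shafarevich; \cite{crew}.) The source of a separable double cover of curves is ordinary if and only if the target is ordinary and the different has multiplicity $2$ at each ramification point.

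\subsection{Frobenius lifts}
Set $W_2:=W/4W$. A {\it Frobenius lift} on a smooth $W_2$-scheme is an endomorphism that lifts the absolute Frobenius and is compatible with the Frobenius of $W_2$. A lift to $W_2$ of an ordinary abelian variety is the canonical one if and only if it has a Frobenius lift. Indeed, after a translation, a Frobenius lift becomes a homomorphism lifting the relative Frobenius. Such a homomorphism exists if and only if the Frobenius of $W_2$ sends each Serre--Tate parameter $q\in 1+2W_2$ to $q^2$; cf. \cite{katz}, section 4.1. Since $q^2=1$ this means $q=1$.

\begin{definition}
$X$ is {\it canonical mod $4$} if it has a smooth lift $\tilde X$ to $W_2$ whose Jacobian, viewed as a lift of the Jacobian $J$ of $X$, is the canonical lift.
\end{definition}

Let $\tilde X$ be any smooth lift of $X$ to $W_2$. Choose an affine open cover $(U_i)$ of $\tilde X$ and a Frobenius lift $\phi_i$ on each $U_i$. As in \cite{DI} define sections $\zeta_i$ of $-K$ on $U_i$, and $\kappa_{ij}$ of $-2K$ on $U_i\cap U_j$, by
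$$\zeta_i\cdot (da)^2=\frac{d\phi_i(\tilde a)}{2},\ \ \ \ \kappa_{ij}\cdot (da)^2=\frac{\phi_i(\tilde a)-\phi_j(\tilde a)}{2},$$
where $\tilde a$ is a local function on $\tilde X$ with reduction $a$. If $\phi_i(\tilde t)=\tilde t^2+2\tilde b$ then $\zeta_i\,dt^2=t\,dt+db$. Hence, for any local $1$-form $\alpha$,
\begin{equation}\label{DI}
C(\zeta_i\alpha^2)=\alpha,\ \ \ \ \zeta_i-\zeta_j=d\kappa_{ij}.
\end{equation}
The class $\kappa=\kappa(\tilde X)\in H^1(-2K)$ of $(\kappa_{ij})$ is the obstruction to the existence of a Frobenius lift on $\tilde X$. By Serre duality we also view $\kappa$ as a linear form on $H^0(3K)$.

\subsection{The bundle $\cH$}
Define a sheaf $\cH=\cH(\tilde X)$ on $X$ as follows. A section over an open set $U$ is a pair $s=(\alpha,(u_i))$, where $\alpha$ is a $1$-form on $U$ and the $u_i$ are functions on $U\cap U_i$ such that
$$u_i-u_j=\kappa_{ij}\alpha^2.$$
A function $a$ acts by $a\cdot s:=(a\alpha,(a^2u_i))$. The map $s\mapsto \alpha$ gives an exact sequence
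\begin{equation}\label{ext}
0\ra F_*\cO\ra \cH\ra K\ra 0.
\end{equation}
So $\cH$ is a vector bundle of rank $3$ with $\det \cH=K+B$ and $\chi(\cH)=0$. It has a nowhere vanishing section $e:=(0,(1))$. By \ref{DI} the $1$-form
$$\nabla s:=\zeta_i\alpha^2-du_i$$
is independent of $i$. It satisfies $C\nabla s=\alpha$ and $\nabla(as)=a^2\nabla s$.

\section{Main results}

We begin with the structure on $\cH$ that drives the proofs.

\begin{proposition}\label{form}
For any lift $\tilde X$ there is a perfect symmetric $\cO$-bilinear form $\langle\ ,\ \rangle:\cH\times \cH\ra K$ such that
\begin{equation}\label{square}
\langle s,r\rangle^2=\nabla s\cdot \nabla r+u_i\beta^2+v_i\alpha^2
\end{equation}
for $s=(\alpha,(u_i))$ and $r=(\beta,(v_i))$. A local section $s$ satisfies $\langle s,s\rangle=0$ if and only if $s\in \cO e$.
\end{proposition}

Next we translate our problem into statements in characteristic $2$.

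\begin{proposition}\label{criterion}
\

1) The Jacobian of $\tilde X$ is the canonical lift if and only if $h^0(\cH(\tilde X))=g+1$.

2) If $X$ is hyperelliptic then $X$ is canonical mod $4$.

3) If $X$ is not hyperelliptic then $X$ is canonical mod $4$ if and only if
$$V^{(2)}V\neq H^0(3K).$$
\end{proposition}

Our main result is the following classification.

\begin{theorem}\label{class}
An ordinary curve $X$ of genus $g\geq 2$ in characteristic $2$ is canonical mod $4$ if and only if one of the following holds:

i) $g\leq 3$ or $X$ is hyperelliptic;

ii) $g=4$, $X$ is not hyperelliptic, and the quadric containing the canonical curve is a cone;

iii) $g=5$, $X$ has no $g^1_3$, and there is a plane in $\bP^4$ on which every quadratic form vanishing on the canonical curve restricts to the square of a linear form;

iv) $g\geq 6$ and $k(X)=k(Y)(z)$ with $z^2+z=f$, where $Y$ has genus $1$ and all the poles of $f\in k(Y)$ are simple.
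\end{theorem}

For lifts to characteristic zero, with arbitrary ramification, we obtain:

\begin{corollary}\label{dvr}
Let $R$ be a complete discrete valuation ring of characteristic zero with residue field $k$. Assume $X$ has genus $g\geq 6$ and has a smooth lift to $R$ whose Jacobian is the base change to $R$ of the canonical lift. Then $X$ is hyperelliptic or as in iv).
\end{corollary}

\begin{corollary}\label{cm}
Consider a curve of genus $g\geq 6$ over a number field whose Jacobian has complex multiplication by an order, maximal at $2$, in a product of CM fields of total degree $2g$. If the curve has good ordinary reduction at a prime above $2$ then the geometric special fiber is hyperelliptic or as in iv).
\end{corollary}

\begin{remark}
\

1) By fact 4) of section 2.1 the equation in iv) defines an ordinary curve of genus $g$ as soon as $Y$ is ordinary and $f$ has exactly $g-1$ poles, all simple. So case iv) occurs in every genus $g\geq 6$. These curves depend on $2g-3$ parameters, one less than the general bielliptic curve.

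2) We do not decide which of the curves in Theorem \ref{class} remain canonical mod $8$ or over $W$. Also our method says nothing about odd $p$: the analogue of $\cH$ then has rank $p+1$, and the count of sections in Proposition \ref{heart} is no longer available.
\end{remark}

\section{Proofs}

{\it Proof of Proposition \ref{form}}.
Changing $i$ to $j$ changes the right hand side of \ref{square} by $2\kappa_{ij}\alpha^2\beta^2=0$, so this side is a well defined section of $2K$. By \ref{leibniz},
$$d(\nabla s\cdot\nabla r)=\alpha^2\nabla r+\beta^2\nabla s=\alpha^2dv_i+\beta^2du_i=d(u_i\beta^2+v_i\alpha^2).$$
So the right hand side of \ref{square} is killed by $d$, and hence is the square of a unique $1$-form $\langle s,r\rangle$. That side is symmetric and biadditive, and it is multiplied by $a^2$ when $s$ is multiplied by $a$. Therefore $\langle\ ,\ \rangle$ is symmetric and $\cO$-bilinear.

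Locally $\cH$ has a basis consisting of $e$, $e_1=(0,(t))$, and a section $e_2$ lying over $dt$. We have
$$\langle e,e\rangle=\langle e,e_1\rangle=0,\ \ \ \ \langle e,e_2\rangle=\langle e_1,e_1\rangle=dt,$$
so the form is perfect. Finally \ref{square} gives $\langle s,s\rangle=\nabla s$. If this vanishes then $\alpha=C\nabla s=0$ and $du_i=0$, i.e., $s\in \cO e$. The converse is clear.
\qed

\bigskip

{\it Proof of Proposition \ref{criterion}}.
Let $\tilde J$ be the Jacobian of $\tilde X$. A $W_2$-point of $\tilde X$ defines an Abel--Jacobi map $\tilde\iota:\tilde X\ra \tilde J$, with reduction $\iota$. Let $o\in H^1(J,F^*T_J)$ be the obstruction to a Frobenius lift on $\tilde J$. The classes $o$ and $\kappa$ have the same image in $H^1(X,F^*\iota^*T_J)$: if $\psi_i$ are local Frobenius lifts on $\tilde J$, the discrepancies between $\tilde\iota\circ\phi_i$ and $\psi_i\circ\tilde\iota$ form a cochain whose coboundary is the difference of the two cocycles. Now $T_J$ is trivial and $\iota^*$ is bijective on $H^1(\cO)$ and on global $1$-forms. So $\tilde J$ is canonical if and only if
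\begin{equation}\label{kill}
\omega^2\kappa=0\ \ \text{in}\ \ H^1(\cO)\ \ \ \text{for all}\ \ \omega\in V.
\end{equation}
The map $\omega\mapsto \omega^2\kappa$ is the connecting map of \ref{ext}, which proves 1). By Serre duality \ref{kill} also says that the linear form $\kappa$ vanishes on $V^{(2)}V$.

We next determine which linear forms occur as $\kappa(\tilde X)$. Set
$${\mathcal Z}:=\text{Ker}(C:H^0(3K)\ra H^0(2K)),\ \ \ \ {\mathcal E}:=dH^0(2K)\subset {\mathcal Z}.$$
Here $C$ is onto because $H^1(K+B)=0$, so $\dim {\mathcal Z}=2g-2$. The kernel of $d$ on $H^0(2K)$ consists of the squares of the elements of $V$, so $\dim {\mathcal E}=2g-3$.

All lifts of $X$ are obtained from $\tilde X$ by regluing with automorphisms $1+2\xi_{ij}$, where $(\xi_{ij})$ represents a class $\xi\in H^1(-K)$. Conjugating $\phi_j$ by $1+2\xi_{ij}$ changes $\phi_j(\tilde a)$ by $2(\xi_{ij}\,da)^2$, so regluing replaces $\kappa$ by $\kappa+\xi^2$. The value of $\xi^2$ on $\psi\in H^0(3K)$ is the square of the value of $\xi$ on $C\psi$. Hence the $\xi^2$ are exactly the linear forms vanishing on ${\mathcal Z}$. So the $\kappa(\tilde X)$ are exactly the extensions to $H^0(3K)$ of a single linear form $\tau$ on ${\mathcal Z}$.

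We claim that $\text{Ker}\,\tau={\mathcal E}$. For $\psi\in H^0(2K)$ we have, by \ref{DI},
$$\kappa_{ij}\,d\psi=d(\kappa_{ij}\psi)+(\zeta_i-\zeta_j)\psi.$$
The first term has no residues and the second is a coboundary, so $\tau({\mathcal E})=0$. If $\tau$ were zero some lift would have $\kappa=0$, say $\kappa_{ij}=c_i-c_j$. The $\zeta_i-dc_i$ would then glue to a global section of $-K$, non-zero by the first formula in \ref{DI}. This is impossible and the claim follows. We have shown that
\begin{equation}\label{test}
X\ \text{is canonical mod}\ 4\ \ \Longleftrightarrow\ \ V^{(2)}V\cap {\mathcal Z}\subset {\mathcal E}.
\end{equation}
By \ref{leibniz} and the bijectivity of $C$ on $V$ we have
$$C(V^{(2)}V)=VV,\ \ \ \ d(VV)\subset V^{(2)}V\cap {\mathcal E}.$$

If $X$ is hyperelliptic then $V$ has a basis of the form $x^i\omega_0$, $0\leq i\leq g-1$. So $\dim VV=2g-1$ and $\dim V^{(2)}V\leq 3g-2$, whence $\dim (V^{(2)}V\cap {\mathcal Z})\leq g-1$. Since $\dim d(VV)=g-1$ this intersection equals $d(VV)$, and \ref{test} gives 2).

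If $X$ is not hyperelliptic then $VV=H^0(2K)$. So $V^{(2)}V$ contains ${\mathcal E}$ and maps onto $H^0(3K)/{\mathcal Z}$. As ${\mathcal E}$ is a hyperplane in ${\mathcal Z}$, \ref{test} gives 3).
\qed

\bigskip

We now study the bundle $\cH$. For a line bundle $N$ we identify $H^0(\cH(-N))$ with the space of maps $N\ra \cH$. If $N\subset \cH$ is a line subbundle then its orthogonal $N^{\perp}$ is a subbundle of rank $2$ with
\begin{equation}\label{perp}
\cH/N^{\perp}=K-N,\ \ \ \ \det N^{\perp}=B+N.
\end{equation}

\begin{lemma}\label{aniso}
Let $N$ be a line bundle of positive degree such that $P:=H^0(\cH(-N))$ is non-zero. Then:

1) $\dim P\leq h^0(K-2N)$; in particular $\deg N\leq g-1$.

2) There is a non-zero $r_0\in P$ such that $\langle r_0,r\rangle\neq 0$ for all non-zero $r\in P$.
\end{lemma}

{\it Proof}.
A non-zero $r\in P$ cannot factor through $\cO e$, so $\langle r,r\rangle\neq 0$ by Proposition \ref{form}. The map $r\mapsto \langle r,r\rangle\in H^0(K-2N)$ is additive and Frobenius semilinear. It is therefore injective, which gives 1).

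Let $m=\dim P$ and assume 2) fails. Then the closed subset of $\bP(P)\times \bP(P)$ defined by $\langle r_0,r\rangle=0$ maps onto the first factor. So it has a component of dimension at least $m-1$. The cone over this component in $P\times P$ is irreducible, contains the origin, and has dimension at least $m+1$. It therefore meets the diagonal, which is a linear subspace of codimension $m$, in a set of positive dimension. This gives $r\neq 0$ with $\langle r,r\rangle=0$, a contradiction.
\qed

\begin{lemma}\label{bpf}
For any effective divisor $Z$ we have $h^0(B+Z)=\deg Z$. For general $(x,y)\in X\times X$ the pencil $|B+x+y|$ has no base points.
\end{lemma}

{\it Proof}.
The first assertion follows from $h^1(B+Z)=h^0(B-Z)=0$. Let $E_x$ be the unique divisor in $|B+x|$. We have $x\notin E_x$ because $h^0(B)=0$. By Riemann--Roch, $h^0(B+x-c)=h^0(B+c-x)$, so $c\in E_x$ if and only if $x\in E_c$. Fix $x$ and take $y\neq x$ outside all the $E_c$ with $c\in E_x$. Then the members $E_x+y$ and $E_y+x$ of $|B+x+y|$ are disjoint. Having no base points is an open condition on $(x,y)$, so we are done.
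\qed

\bigskip

The next Proposition is the main step.

\begin{proposition}\label{heart}
Assume $h^0(\cH)=g+1$. Let $D$ be an effective divisor of degree $2$ such that $|B+D|$ has no base points and $S:=H^0(\cH(-D))\neq 0$. Assume that all $s$ in a dense open subset of $S$, viewed as sections of $\cH$, have the same zero divisor $Z$, and that $\deg Z\leq 4$. Then $h^0(Z)\geq 2$.
\end{proposition}

{\it Proof}.
Assume $h^0(Z)=1$ and set $n=\deg Z$. We have $Z\geq D$, so $2\leq n\leq 4$.

\medskip

{\it Claim 1. If $s\in S$ has zero divisor $Z$ then there is exactly one line subbundle $N\subset \cH$ that is orthogonal to $s$ and has $h^0(N)\geq 3$.}

\medskip

The section $s$ generates a line subbundle isomorphic to $\cO(Z)$; let $\cF$ be its orthogonal. Since $h^0(K-Z)=g-n$ we get from \ref{perp} that
$$h^0(\cF)\geq n+1\geq 3,\ \ \ \ \det\cF=B+Z.$$
Choose a point $c$ that is not a base point of $|B+Z|$. As $\cF$ has rank $2$ it has a non-zero section vanishing at $c$. Let $N\subset \cF$ be the line subbundle generated by this section. Then $N-c$ is effective and $\cF/N=B+Z-N$. So, by Lemma \ref{bpf},
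$$n+1\leq h^0(N)+h^0(B+Z-N),\ \ \ \ h^0(B+Z-N)\leq n-1.$$
Hence $h^0(N)\geq 2$. Suppose $h^0(N)=2$. Then $h^0(B+Z-N)=n-1$ and, since $\deg(Z-D)=n-2$, the bundle $B+D-N$ has a non-zero section. Multiplication by this section is an isomorphism $H^0(N)\ra H^0(B+D)$. The section has no zeros, because $|B+D|$ has no base points. So $\deg N=g+1$, contrary to Lemma \ref{aniso}. Thus $h^0(N)\geq 3$.

If $N_1,N_2\subset \cF$ were distinct line subbundles with $h^0\geq 3$, the exterior product would embed $N_1+N_2$ into $B+Z$. We would get $5\leq h^0(N_1+N_2)\leq n$, which is false. This proves Claim 1.

\medskip

{\it Claim 2. There is a line bundle $N$ with $h^0(N)\geq 3$ such that for every $s\in S$ there is a non-zero map $r:N\ra \cH$ with $\langle s,r\rangle=0$.}

\medskip

Let $T_m\subset \bP(S)\times \text{Pic}^m(X)$ be the set of pairs $([s],N)$ such that $h^0(N)\geq 3$ and the map
$$\langle s,\ \rangle:H^0(\cH(-N))\ra H^0(K-N)$$
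is not injective. The kernel of this map is the $0$th hypercohomology of a two term complex of vector bundles, so $T_m$ is closed by semicontinuity. By Lemma \ref{aniso} it is empty unless $1\leq m\leq g-1$. By Claim 1 some $T_m$ maps onto $\bP(S)$; take the largest such $m$.

Let $s$ have zero divisor $Z$ and lie outside the images of the $T_{m'}$ with $m'>m$. If $([s],N)\in T_m$ then any non-zero map $N\ra \cH$ orthogonal to $s$ is an isomorphism onto a subbundle, for otherwise its saturation would give a point of some $T_{m'}$ with $m'>m$. By Claim 1 the fiber of $T_m$ over such an $s$ is a single point. So a component $T$ of $T_m$ that dominates $\bP(S)$ has function field purely inseparable over that of $\bP(S)$. Hence $T$ is unirational and its image in $\text{Pic}^m(X)$ is one point. This proves Claim 2.

\medskip

Take $N$ as in Claim 2 and take $r_0:N\ra \cH$ as in Lemma \ref{aniso}. Since $h^0(N)\geq 3$ there is a non-zero section $\sigma$ of $N$ vanishing on $D$. Then $s:=r_0(\sigma)$ belongs to $S$. Claim 2 gives $r\neq 0$ with
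$$0=\langle s,r\rangle=\sigma\cdot\langle r_0,r\rangle.$$
This contradicts the choice of $r_0$.
\qed

\begin{lemma}\label{low}
Assume $X$ is canonical mod $4$ and not hyperelliptic. If $g\geq 5$ then $X$ has no $g^1_3$. If $g=6$ then $X$ has no $g^2_5$.
\end{lemma}

{\it Proof}.
Choose a lift with $h^0(\cH)=g+1$. A $g^1_3$, say $A$, is a pencil without base points, so there is an exact sequence
$$0\ra \cH(-A)\ra \cH\oplus \cH\ra \cH(A)\ra 0.$$
Our form identifies $\cH^{\vee}\otimes K$ with $\cH$, so Riemann--Roch gives $h^0(\cH(A))=9+h^0(\cH(-A))$. Hence $2(g+1)\leq 9+2h^0(\cH(-A))$. By Lemma \ref{aniso} we get $h^0(K-2A)\geq g-3$, i.e., $h^0(2A)\geq 4$. For $g\geq 5$ this contradicts Clifford's theorem.

If $g=6$, a $g^2_5$ has no base points by Clifford's theorem. It maps $X$ birationally onto a plane quintic, which is smooth because its arithmetic genus is $6$. Then $V$ is given by the ternary forms of degree $2$, and $H^0(3K)$ is spanned by the monomials of degree $6$. Such a monomial has either no odd exponents or two, so it can be written as $\mu^2\nu$ with $\mu,\nu$ monomials of degree $2$. Thus $V^{(2)}V=H^0(3K)$, contrary to Proposition \ref{criterion}.
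\qed

\begin{proposition}\label{many}
If $X$ is canonical mod $4$, not hyperelliptic, and of genus $g\geq 6$, then $X$ has infinitely many $g^1_4$'s.
\end{proposition}

{\it Proof}.
Choose a lift with $h^0(\cH)=g+1$ and set $S_{xy}:=H^0(\cH(-x-y))$. We have
$$\dim S_{xy}\geq g-5\geq 1.$$
Let $U\subset X\times X$ be a dense open set on which $x\neq y$, the pencil $|B+x+y|$ has no base points, and $\dim S_{xy}$ is constant.

We first show that, after shrinking $U$, either $\dim S_{xy}=1$ or $S_{xy}$ generates a subsheaf of rank at least $2$. The latter is an open condition on $U$. So if our assertion fails then, for all $(x,y)\in U$, the space $S_{xy}$ has dimension at least $2$ and lies in a line subbundle $N_{xy}\subset \cH$. For $(x,y),(x,y')\in U$ some non-zero element of $S_{xy}$ vanishes at $y'$, so $N_{xy}=N_{xy'}$. The same holds in the first variable, so $N_{xy}=N$ is independent of $(x,y)$. Taking $x,y$ general we get $h^0(N)\geq \max\{4,g-3\}$. But $\deg N\leq g-1$, so $h^0(N)\leq g/2$ by Clifford's theorem. These inequalities are incompatible.

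Now let $(x,y)\in U$ and let $Z\geq x+y$ be the divisor of common zeros of the elements of $S_{xy}$, viewed as sections of $\cH$. A general $s\in S_{xy}$ has zero divisor exactly $Z$. This is clear if $\dim S_{xy}=1$. In the other case the evaluation of $S_{xy}$ in the fibers of $\cH(-Z)$ has rank at least $1$ everywhere and at least $2$ outside a finite set, and the assertion follows by counting dimensions. By Lemma \ref{aniso},
$$h^0(K-2Z)\geq h^0(\cH(-Z))\geq g-5.$$
If $g\geq 7$ Clifford's theorem gives $2(g-6)<2g-2-2\deg Z$, i.e., $\deg Z\leq 4$. If $g=6$ then either $\deg Z\leq 4$ or $2Z=K$. There are finitely many classes $Z$ with $2Z=K$ and, by Lemma \ref{low}, each has $h^0\leq 2$. So their members do not contain a general pair of points. Shrinking $U$ we may assume $\deg Z\leq 4$ in all cases.

By Proposition \ref{heart} we have $h^0(Z)\geq 2$. As $X$ has no $g^1_3$ this forces $\deg Z=4$ and $h^0(Z)=2$. So a general pair of points lies in a member of a pencil of degree $4$. One pencil accounts for only a one dimensional set of pairs, so there are infinitely many pencils.
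\qed

\begin{lemma}\label{pencils}
Assume $g\geq 6$, $X$ has no $g^1_3$ and, if $g=6$, no $g^2_5$. If $X$ has infinitely many $g^1_4$'s then $X$ is a double cover of a curve of genus $1$.
\end{lemma}

{\it Proof}.
Note that $X$ is not hyperelliptic and that each $g^1_4$ is a pencil without base points. For such a pencil $A$ and any line bundle $L$ the kernel of $H^0(A)\otimes H^0(L)\ra H^0(A+L)$ is $H^0(L-A)$. Together with Clifford's theorem this shows that, for two distinct $g^1_4$'s,
\begin{equation}\label{segre}
H^0(A_1+A_2)=H^0(A_1)\otimes H^0(A_2).
\end{equation}

Assume $g=6$ and fix $A_1$. The net $|K-A_1|$ has degree $6$ and no base points. For each $A_2\neq A_1$, Riemann--Roch and \ref{segre} give $K-A_1=A_2+E$ with $E$ effective of degree $2$. So infinitely many divisors of degree $2$ impose only one condition on the net, and the corresponding map to $\bP^2$ is not birational onto its image. The image is not a conic since there is no $g^1_3$. Hence $X$ is a double cover of a plane cubic.

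Assume $g\geq 7$ and fix $A_1\neq A_2$. Choose a third pencil $A_3$ different from $A_1$, $A_2$, $K-A_1-A_2$ and such that $2A_3\neq A_1+A_2$. By Riemann--Roch and Clifford's theorem, $h^0(A_1+A_2+A_3)\leq 6$. Hence $A_4:=A_1+A_2-A_3$ has $h^0(A_4)\geq 8-6=2$. Apply \ref{segre} to $A_1,A_2$ and to $A_3,A_4$. We find that the image of $X$ in $\bP^3$ under $|A_1+A_2|$ lies on two smooth quadrics. They are distinct because their rulings cut out different pencils. The degree of the image is therefore at most $4$; it is also at least $3$ and divides $8$. Hence $X$ is a double cover of the intersection of the two quadrics.

In both cases $X$ is a double cover of a curve of geometric genus at most $1$, and the genus is not $0$ because $X$ is not hyperelliptic.
\qed

\begin{proposition}\label{biell}
Let $X$ be non-hyperelliptic of genus $g\geq 6$ and let $\pi:X\ra Y$ be a double cover of a curve of genus $1$. Then $X$ is canonical mod $4$ if and only if $k(X)=k(Y)(z)$ for some $z$ such that $z^2+z$ is a function on $Y$ with only simple poles.
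\end{proposition}

{\it Proof}.
The cover is separable since $g\neq 1$. Let $\Delta\subset Y$ be its reduced branch divisor. As $X$ is ordinary the different is $\pi^*\Delta$, and so $\deg \Delta=g-1$. Dividing by powers of the pull back of a non-zero regular $1$-form on $Y$ we identify $H^0(mK)$ with the space of functions $H^0(X,m\pi^*\Delta)$. Set $L_m:=H^0(Y,m\Delta)$; for $m\geq 1$ it has dimension $m(g-1)$. Let $L_1^{(2)}\subset L_2$ be the space of squares of elements of $L_1$.

The products of elements of $L_1^{(2)}$ and $L_1$ span $L_3$. Indeed $\Delta$ is linearly equivalent to $nO$ for some point $O$, where $n=g-1\geq 5$. The pole orders in $H^0(Y,nO)$ are $0,2,3,\dots,n$, and each of $0,2,3,\dots,3n$ has the form $2a+b$ with $a,b$ in that list.

We have $V\cap k(Y)=L_1$, a hyperplane in $V$. Take any $z\in V\setminus L_1$. The trace of a regular $1$-form is regular, so the trace of $z$ to $k(Y)$ is a constant. It is non-zero because $z\notin k(Y)$, and we scale $z$ so that it equals $1$. Then $f:=z^2+z$ is the norm of $z$, so $f\in L_2$. By counting dimensions,
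$$H^0(3K)=L_3\oplus zL_2.$$
Using $z^2=z+f$, $z^3=(1+f)z+f$, and the previous paragraph, we get
$$V^{(2)}V=L_3\oplus z\,(L_1^{(2)}+L_1+kf).$$
Since $\Delta$ is reduced we have $L_1^{(2)}\cap L_1=k$, so $L_1^{(2)}+L_1$ is a hyperplane in $L_2$. By Proposition \ref{criterion}, $X$ is canonical mod $4$ if and only if $f\in L_1^{(2)}+L_1$.

If $f=a^2+b$ with $a,b\in L_1$ then $(z+a)^2+(z+a)=a+b$ has only simple poles. Conversely assume $k(X)=k(Y)(z)$, where $f=z^2+z\in k(Y)$ has only simple poles. Then these poles are the branch points, so $f\in L_1$. Moreover $z$ lies in $V\setminus L_1$ and has trace $1$, so the criterion just obtained applies to this $z$.
\qed

\bigskip

{\it Proof of Theorem \ref{class}}.
By Proposition \ref{criterion} we may assume $X$ is not hyperelliptic.

Let $g\geq 6$. If $X$ is canonical mod $4$ then $X$ is bielliptic by Lemma \ref{low}, Proposition \ref{many} and Lemma \ref{pencils}. Both implications now follow from Proposition \ref{biell}.

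Let $g\leq 5$ and let $I_m\subset \text{Sym}^mV$ be the part of degree $m$ of the ideal of the canonical curve. In characteristic $2$ the quotient of $\text{Sym}\,V$ by the ideal generated by the squares of the elements of $V$ is the exterior algebra; denote the quotient map by a bar. By Noether's theorem,
$$H^0(3K)/V^{(2)}V=\Lambda^3V/\overline{I_3}.$$
So $X$ is canonical mod $4$ if and only if $\overline{I_3}\neq \Lambda^3V$. For $g=3$ this holds since $I_3=0$.

For $g=4$ the space $I_3$ is spanned by $QV$ and one cubic, where $Q$ defines the quadric. If the quadric is smooth then $\overline{Q}$ has rank $4$ and $\overline{Q}\wedge V=\Lambda^3V$. If it is a cone then $\overline{Q}$ has rank $2$, so $\dim \overline{I_3}\leq 3<4$.

For $g=5$ we may assume, by Lemma \ref{low}, that there is no $g^1_3$. Then $I_3=I_2V$. The exterior product makes $\Lambda^2V$ dual to $\Lambda^3V$. So $X$ is canonical mod $4$ if and only if there is a non-zero $\beta\in \Lambda^2V$ with
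$$\beta\wedge \overline{Q}=0\ \ \ \text{for all}\ \ Q\in I_2.$$
Suppose $\beta=x_1\wedge x_2+x_3\wedge x_4$ for a basis $x_1,\dots,x_5$ of $V$. Exterior multiplication by $\beta$ is injective on the span of $x_1,\dots,x_4$, so no $Q\in I_2$ contains a monomial $x_ix_5$ with $i\leq 4$. Hence $\partial Q/\partial x_5=0$ for all $Q\in I_2$, and all the tangent lines of $X$ pass through $(0:0:0:0:1)$. This contradicts Samuel's theorem. So $\beta$ can only be of the form $x_1\wedge x_2$. For such a $\beta$ the condition $\beta\wedge\overline{Q}=0$ says that the restriction of $Q$ to the plane $x_1=x_2=0$ has no mixed terms, i.e., is a square.
\qed

\bigskip

{\it Proof of Theorems \ref{intro1} and \ref{intro2}}.
Any hyperelliptic curve has an equation $z^2+z=f$ where the poles of $f\in k(\bP^1)$ have odd order. A pole of order $m$ contributes $m+1$ to the different, so the curve is ordinary exactly when all the poles are simple. Thus Theorem \ref{intro1} follows from Theorem \ref{class}.

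The general curve of genus at least $4$ is not hyperelliptic. In genus $4$ it lies on a smooth quadric, and in genus at least $6$ it is not bielliptic. In genus $5$ the condition in iii), for a fixed plane, consists of $9$ independent linear conditions on a triple of quadrics. The planes in $\bP^4$ depend on $6$ parameters, so the general triple admits no such plane. This proves Theorem \ref{intro2}.
\qed

\bigskip

{\it Proof of Corollaries \ref{dvr} and \ref{cm}}.
In Corollary \ref{dvr} assume $X$ is not hyperelliptic. Let $R_X$ and $R_J$ be the universal deformation rings over $W$ of $X$ and of its principally polarized Jacobian. The map $R_J\ra R_X$ is surjective by the local Torelli theorem \cite{OSt}: on relative cotangent spaces it is the surjection $\text{Sym}^2V\ra H^0(2K)$. The canonical lift defines a map $R_J\ra W$ whose composition with $W\ra R$ factors through $R_X$. As $W\ra R$ is injective, $R_J\ra W$ itself factors through $R_X$. So $X$ is canonical mod $4$ and Theorem \ref{class} applies.

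In Corollary \ref{cm} extend scalars to a complete discrete valuation ring $R$ with algebraically closed residue field over which the complex multiplication is defined. Let $E$ be the product of CM fields. By maximality at $2$ the $2$-divisible group of the Jacobian is a product of factors indexed by the primes $v$ of $E$ above $2$. The factor at $v$ has height $[E_v:{\mathbb Q}_2]$ and carries an action of the integers of $E_v$, so its special fiber is isoclinic. The reduction being ordinary, each factor is multiplicative or \'etale. Hence the Jacobian is the base change of the canonical lift, and Corollary \ref{dvr} applies.
\qed

\end{document}
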